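\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\by}{\mathbf y}
\newcommand{\bW}{\mathbf W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bp}{\bar\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_z}
\DeclareMathOperator{\re}{Re}

\title{Decoupled Methods of Arbitrary Order for Stokes--Darcy Systems:\\ Long-Time Accuracy Without a Time-Step Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct decoupled implicit-explicit (IMEX) schemes of every order $q\ge2$ for the evolutionary Stokes--Darcy system that require no restriction on the time step $\tau$ or on the physical parameters. With finite elements of degree $k$, their errors are bounded uniformly on $0\le t<\infty$ by $C(\tau^q+h^{k+1})$ in $L^2$, and by $C(\tau^q+h^k)$ in $H^1$ and for the pressure. The first scheme has any prescribed order and uses one Stokes solve and one Darcy solve per step. The second has the same cost and order two, and its coefficients do not depend on the viscosity, the storage coefficient, or the conductivity. The third has such coefficients and order $2m$, and uses $m$ solves of each kind. We prove that, in a broad class of multistep schemes, a single pair of solves, parameter-independent coefficients, and order above two cannot be combined. We also show that the BDF2 scheme of Chen, Gunzburger, Sun, and Wang is second-order accurate, uniformly in time, in $H^1$ and for the pressure, which answers a question of those authors.
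\end{abstract}

\section{Introduction}\label{sec:1}

In a karst aquifer, water moves quickly through open conduits and slowly through the surrounding porous rock. The usual model couples the Stokes equations in the conduits to Darcy's law in the rock. Two demands are made of a time discretization of this model. Each step should split into a Stokes problem and a Darcy problem, so that existing solvers can be used. In addition, because contaminants are stored in the rock and released over long periods, the error should not grow with the length of the simulation.

Treating the interface terms explicitly meets the first demand \cite{MZ}. The second has been met under time-step restrictions that depend on the physical parameters: at order one by Layton, Tran, and Trenchea \cite{LTT}, and at orders two and three by Chen, Gunzburger, Sun, and Wang \cite{CGSW,CGSW3}. The main theorem of \cite{CGSW} concerns an extrapolated BDF2 scheme. Under two restrictions on $\tau$, it gives uniform in time errors $O(\tau^2+h^{k+1})$ in $L^2$, but only $O(\tau+h^k)$ in $H^1$ and for the pressure. Whether the lost order can be recovered is left open there.

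Other work removes the restriction from the stability analysis. The stabilized Crank--Nicolson leapfrog method \cite{JKLMT,KM} is of order two and is unconditionally and asymptotically stable. Unconditionally stable decoupled schemes are also available for the Navier--Stokes--Darcy system \cite{WGL,LSW} and, at order two, for the Stokes--Biot system \cite{HWYZZ}. We know of no decoupled Stokes--Darcy scheme, even of order two, for which optimal uniform in time bounds in $L^2$, in $H^1$, and for the pressure have been proved without a time-step restriction.

The purpose of this paper is to obtain such bounds at every order. Our main result, Theorem~\ref{thm:main}, states that for smooth solutions and accurate starting values
\[
\sup_n\|U(t_n)-U_h^n\|\le C(\tau^q+h^{k+1}),\qquad
\sup_n\big(\|\nabla(U(t_n)-U_h^n)\|+\|p(t_n)-p_h^n\|\big)\le C(\tau^q+h^k),
\]
where $U$ consists of the fluid velocity and the hydraulic head. It holds, with no smallness condition on $\tau$, for the following three schemes.
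\begin{center}
\begin{tabular}{l|c|c|l}
scheme & order & Stokes and Darcy solves per step & coefficients depend on\\ \hline
IMEX$q$ & any $q\ge2$ & $1+1$ & geometry and physical parameters\\
BDF2-S & $2$ & $1+1$ & geometry and gravity only\\
DC$q$ & any $q=2m$ & $m+m$ & geometry and gravity only
\end{tabular}
\end{center}
It also holds for the unmodified BDF2 scheme of \cite{CGSW}, under just one of the two restrictions imposed there. One would like a single scheme with the best entry of each column. Theorem~\ref{thm:barrier} shows that a broad class of multistep schemes contains none. It also shows that the scheme of \cite{CGSW} does need a restriction.

Several of our tools are borrowed. IMEX multistep families with a free parameter that enlarges the stability region are due to Rosales, Seibold, Shirokoff, and Zhou \cite{RSSZ}, and to Huang and Shen \cite{HS}. The coefficients of IMEX$q$ are a variant of those in \cite{RSSZ} and, to our knowledge, also occur in \cite{LQTZ}. What we add is the stability estimate for every order and every coupling strength. The extra term in BDF2-S is of Douglas--Dupont type \cite{DD}. The idea of using an $H^1$ term in the porous medium to control the interface coupling comes from \cite{JKLMT,KM}; in contrast to those papers, we need no grad-div term. DC$q$ applies the defect correction principle \cite{St}. The passage from generating functions to pointwise bounds follows Lubich \cite{Lu}, and the last step of the barrier proof is Dahlquist's argument \cite{Da63,Da78}.

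The model and the schemes are described in \S\ref{sec:2}. Unconditional stability is proved in \S\ref{sec:3} and is converted into long-time $L^2$ and $H^1$ bounds in \S\ref{sec:4}. The error analysis is in \S\ref{sec:5}, the barrier in \S\ref{sec:6}, and concluding remarks in \S\ref{sec:7}.

\section{The Stokes--Darcy system and three decoupled methods}\label{sec:2}

\subsection{The Stokes--Darcy system}

The conduit $\Omega_f$ and the porous medium $\Omega_p$ are disjoint bounded Lipschitz polygons or polyhedra that meet along an interface $\Gamma$. Let $\bn$ be the unit normal on $\Gamma$ pointing out of $\Omega_f$, and let $\{\mathbf t_j\}$ be an orthonormal tangent frame. The velocity $\bu$, the pressure $p$, and the hydraulic head $\phi$ satisfy
\begin{equation}\label{eq:pde}
\begin{gathered}
\bu_t-\nabla\cdot\mathbb T=\mathbf f,\quad \nabla\cdot\bu=0\quad\text{in }\Omega_f,\qquad
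S\phi_t-\nabla\cdot(\mathbb K\nabla\phi)=f\quad\text{in }\Omega_p,\\
\bu\cdot\bn=-\mathbb K\nabla\phi\cdot\bn,\qquad -\bn\cdot\mathbb T\bn=g\phi,\qquad
-\mathbf t_j\cdot\mathbb T\bn=\alpha_{BJ}\,\bu\cdot\mathbf t_j\quad\text{on }\Gamma .
\end{gathered}
\end{equation}
Here $\mathbb T=2\nu\mathbb D\bu-p\mathbb I$, and $\mathbb D$ is the symmetric gradient. The constants $\nu,g,S$ are positive, $\alpha_{BJ}\ge0$, and the tensor field $\mathbb K$ is bounded, symmetric, and uniformly positive definite. Both $\bu$ and $\phi$ vanish on the outer boundaries, which have positive measure.

\subsection{Weak formulation and finite element spaces}

Let $\mathbf H_f$ and $H_p$ be the $H^1$ spaces with these boundary conditions, and let $\bW=\mathbf H_f\times H_p$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ inner products and norms. For $U=(\bu,\phi)$ and $V=(\bv,\psi)$, set
\begin{gather*}
(U,V)_S=(\bu,\bv)+gS(\phi,\psi),\qquad b(\bv,p)=-(p,\nabla\cdot\bv),\qquad \langle F,V\rangle=(\mathbf f,\bv)+g(f,\psi),\\
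a_f(\bu,\bv)=2\nu(\mathbb D\bu,\mathbb D\bv)+\alpha_{BJ}\sum_j(\bu\cdot\mathbf t_j,\bv\cdot\mathbf t_j)_\Gamma,\qquad
a_p(\phi,\psi)=g(\mathbb K\nabla\phi,\nabla\psi),\qquad a=a_f+a_p,\\
a_\Gamma(U,V)=g(\phi,\bv\cdot\bn)_\Gamma-g(\bu\cdot\bn,\psi)_\Gamma,\qquad
a_{st}(U,V)=\gamma_f(\bu\cdot\bn,\bv\cdot\bn)_\Gamma+\gamma_p(\phi,\psi)_\Gamma ,
\end{gather*}
where $\gamma_f,\gamma_p\ge0$ are parameters of the schemes. The weak form of \eqref{eq:pde} is
\begin{equation}\label{eq:weak}
(U_t,V)_S+(a+a_\Gamma)(U,V)+b(\bv,p)=\langle F,V\rangle\quad\forall V\in\bW,\qquad\nabla\cdot\bu=0 .
\end{equation}
The norms $\|\cdot\|_S$ and $\|\cdot\|_a$ induced by $(\cdot,\cdot)_S$ and $a$ are equivalent to the $L^2$ and $H^1$ norms. Nothing below changes if the viscous term is $\nu(\nabla\bu,\nabla\bv)$, as in \cite{CGSW}. We fix trace constants $C_f,C_p$ such that
\[
\|\bv\cdot\bn\|_\Gamma^2\le C_f\,a_f(\bv,\bv),\qquad \|\psi\|_\Gamma^2\le C_p\,a_p(\psi,\psi).
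\]

On shape-regular meshes, let $\mathbf H_{f,h}$, $H_{p,h}$, and $Q_h\subset L^2(\Omega_f)$ consist of continuous piecewise polynomials of degrees $k$, $k$, and $k-1$, with $k\ge2$. We assume that $(\mathbf H_{f,h},Q_h)$ satisfies the inf-sup condition uniformly in $h$ \cite{GR}. Put
\[
\mathbf V_h=\{\bv\in\mathbf H_{f,h}: b(\bv,Q_h)=0\},\qquad \bW_h=\mathbf H_{f,h}\times H_{p,h},\qquad \bW_h^0=\mathbf V_h\times H_{p,h}.
\]
The next lemma is a discrete form of the $H(\operatorname{div})$ trace inequality used in \cite{KM}.

\begin{lemma}\label{lem:trace}
There is a constant $\kappa$, depending only on the domains, on $k$, and on the shape regularity, such that for all $\bv\in\mathbf V_h$, $\chi\in H^1(\Omega_f)$, and $\psi\in H_p$,
\[
|(\chi,\bv\cdot\bn)_\Gamma|\le\kappa\|\bv\|\,\|\nabla\chi\|_{\Omega_f},\qquad
|(\psi,\bv\cdot\bn)_\Gamma|\le\kappa\|\bv\|\,\|\nabla\psi\|_{\Omega_p}.
\]
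\end{lemma}

\begin{proof}
Let $\chi_h\in Q_h$ be the piecewise linear Scott--Zhang interpolant of $\chi$ \cite{SZ}. Since $\bv\in\mathbf V_h$,
\[
(\chi,\bv\cdot\bn)_\Gamma=(\nabla\chi,\bv)+(\chi-\chi_h,\nabla\cdot\bv).
\]
On an element $T$ with patch $T^*$, we have $\|\chi-\chi_h\|_T\le Ch_T\|\nabla\chi\|_{T^*}$ and $\|\nabla\cdot\bv\|_T\le Ch_T^{-1}\|\bv\|_T$. Summation gives the first bound. For the second, take for $\chi$ an $H^1$ extension of $\psi$ and use the Poincar\'e inequality in $\Omega_p$.
\end{proof}

Let $M$, $A$, $A_\Gamma$, $A_{st}$, and $L$ be the operators from $\bW_h^0$ to its dual defined by $(\cdot,\cdot)_S$, $a$, $a_\Gamma$, $a_{st}$, and $(\nabla\phi,\nabla\psi)$. We measure functionals on $\bW_h^0$ in the two norms
\[
\|G\|_{-1}=\sup_V\frac{|\langle G,V\rangle|}{\|V\|_a},\qquad
\|G\|_\sharp=\sup_V\frac{|\langle G,V\rangle|}{\|\bv\|+\|\nabla\psi\|},
\]
so that $\|G\|_{-1}\le C\|G\|_\sharp$. If $\gamma_f>0$, we assume that $\bn$ is the trace of a Lipschitz vector field, as it is for a flat interface. (The three new schemes have $\gamma_f=0$.) Lemma~\ref{lem:trace} and the trace theorem then give, uniformly in $h$,
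\begin{equation}\label{eq:sharp}
\|A_\Gamma V\|_\sharp+\|A_{st}V\|_\sharp+\|LV\|_\sharp\le C\|V\|_a,\qquad \|\bv\|\le\|MV\|_\sharp\le C\|V\|_S .
\end{equation}
On complex-valued functions, all forms are taken to be sesquilinear.

\subsection{A $q$-step scheme of order $q$ (IMEX$q$)}

Let $t_n=n\tau$, $Zy^n=y^{n-1}$, and $\bp=(1-Z)/\tau$. For $q\ge2$ and $0<\epsilon\le1$, define
\begin{gather*}
\rho(z)=\frac{1-z}{1-(1-\epsilon)z},\qquad d(z)=1+\sum_{j=1}^{q-1}d_j\rho(z)^j,\qquad d_j=\epsilon\int_0^1x(1-\epsilon+\epsilon x)^{j-1}dx,\\
\beta(z)=\big(1-(1-\epsilon)z\big)^{q-1},\qquad \alpha(z)=(1-z)\,d(z)\,\beta(z).
\end{gather*}
Then $0<d_j\le\epsilon/2$, and $\alpha$ is a polynomial of degree at most $q$. Near $z=1$,
\[
\frac{-\log z}{1-z}=\int_0^1\frac{dx}{1-x(1-z)}=1+\int_0^1\frac{\epsilon x\rho}{1-(1-\epsilon+\epsilon x)\rho}\,dx=1+\sum_{j\ge1}d_j\rho^j .
\]
Hence
\begin{equation}\label{eq:order}
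\alpha(e^{-s})=s\beta(e^{-s})+O(s^{q+1}),
\end{equation}
so $(\alpha,\beta)$ is a multistep method of order $q$. For $\epsilon=1$ it is the $q$-step backward differentiation formula.

Let $\sigma\ge0$, and let starting values $U_h^j\in\bW_h^0$ and $p_h^j\in Q_h$ be given for $j<q$. For $n\ge q$, we seek $U_h^n\in\bW_h^0$ and $p_h^n\in Q_h$ such that, for all $V\in\bW_h$,
\begin{multline}\label{eq:scheme}
\tau^{-1}\big(\alpha(Z)U_h^n,V\big)_S+(a+a_\Gamma)\big(\beta(Z)U_h^n,V\big)+b\big(\bv,\beta(Z)p_h^n\big)\\
+(a_{st}-a_\Gamma)\big((1-Z)^qU_h^n,V\big)+\sigma\tau\big(\nabla(1-Z)\phi_h^n,\nabla\psi\big)=\langle\beta(Z)F(t_n),V\rangle .
\end{multline}
The choice $q=2$, $\epsilon=1$, $\sigma=0$ gives the scheme of \cite{CGSW}, which we call BDF2. The scheme IMEX$q$ is \eqref{eq:scheme} with
\begin{equation}\label{eq:param}
\sigma=\gamma_f=0,\qquad \gamma_p\ge4g^2C_f,\qquad 0<\epsilon\le\frac1{44\,q\,(1+\gamma_pC_p)} .
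\end{equation}
These parameters are chosen once, independently of $\tau$ and $h$.

\subsection{A stabilized second-order scheme (BDF2-S)}

This is \eqref{eq:scheme} with $q=2$, $\epsilon=1$, $\gamma_f=\gamma_p=0$, and a fixed $\sigma\ge8g^2\kappa^2$. Written out, it is
\begin{multline}\label{eq:bdf2s}
\Big(\frac{3U_h^n-4U_h^{n-1}+U_h^{n-2}}{2\tau},V\Big)_S+a(U_h^n,V)+b(\bv,p_h^n)+a_\Gamma(2U_h^{n-1}-U_h^{n-2},V)\\
+\sigma\tau\big(\nabla(\phi_h^n-\phi_h^{n-1}),\nabla\psi\big)=\langle F(t_n),V\rangle .
\end{multline}
The condition on $\sigma$ does not involve $\nu$, $S$, $\mathbb K$, or $\alpha_{BJ}$.

For each of BDF2, IMEX$q$, and BDF2-S, the restriction of \eqref{eq:scheme} to $V\in\bW_h^0$ reads $(\beta\cK)(Z)U_h^n=\beta(Z)F(t_n)$. The \emph{symbol} $\cK$ is
\begin{equation}\label{eq:symbol}
\begin{aligned}
\cK(z)&=\frac{(1-z)d(z)}{\tau}M+A+N(z),\\
N(z)&=A_\Gamma+(1-z)\rho(z)^{q-1}(A_{st}-A_\Gamma)+\sigma\tau(1-z)L .
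\end{aligned}
\end{equation}

\subsection{A corrected scheme of order $q=2m$ (DC$q$)}

Let $m\ge2$. The difference between the symbol of BDF2-S and that of the fully coupled $q$-step backward differentiation formula is
\begin{equation}\label{eq:D}
D(z)=-\frac1\tau\sum_{j=3}^q\frac{(1-z)^j}{j}M-(1-z)^2A_\Gamma+\sigma\tau(1-z)L .
\end{equation}
We compute sequences $U_0,\dots,U_m$ that share the starting values $U_h^0,\dots,U_h^q\in\bW_h^0$. For $n>q$:
\begin{enumerate}
\item $U_0^n$ is given by the explicit recurrence $(1+\bp)^{q+1}U_0^n=0$;
\item for $l=1,\dots,m$, the pair $(U_l^n,p_l^n)$ solves \eqref{eq:bdf2s} with $\langle D(Z)U_{l-1}^n,V\rangle$ added to the right-hand side, where the forms in \eqref{eq:D} are now tested with all $V\in\bW_h$.
\end{enumerate}
The output is $(U_h^n,p_h^n)=(U_m^n,p_m^n)$. The sequence $U_0$ serves only to prevent a loss of order near $t=0$.

\subsection{Cost of the schemes}

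Because $\beta(0)=1$, the two $a_\Gamma$ terms in \eqref{eq:scheme} cancel at level $n$. A step therefore consists of one Stokes problem and one Darcy problem, which are uniquely solvable and independent of each other. In BDF2-S, the Darcy solver is simply called with the conductivity $\mathbb K+(\sigma\tau/g)\mathbb I$. A step of DC$q$ uses the two matrices of BDF2-S $m$ times each.

\section{Unconditional stability}\label{sec:3}

We show that there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:coer}
|\langle\cK(z)V,V\rangle|\ge c_0\|V\|_a^2\qquad\text{for all }|z|\le1\text{ and all complex }V\in\bW_h^0 .
\end{equation}
Throughout, $w=1-z$. For $|z|\le1$ we have $\re w\ge|w|^2/2$, with equality on the unit circle.

\subsection{Stability of the IMEX$q$ scheme}

The idea is that, for small $\epsilon$, the symbol is close on the whole disc to that of a first-order scheme, although it has order $q$ at $z=1$.

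\begin{theorem}\label{thm:imex}
Under \eqref{eq:param}, inequality \eqref{eq:coer} holds with $c_0=1/8$ for every $q\ge2$ and every $\tau>0$. Moreover, $|d(z)|\ge1/2$ for $|z|\le1$.
\end{theorem}

\begin{proof}
Let $\eta=q\epsilon\le1/44$ and $|z|\le1$. The M\"obius map $\rho$ sends the unit disc onto the disc with diameter $[0,2/(2-\epsilon)]$. Thus $|\rho|\le1+\epsilon$, and $|\rho|^j\le2$ for $j\le q$. It follows that
\[
|d-1|\le\eta,\qquad |d^{-1}|\le2,\qquad |d^{-1}-1|\le2\eta .
\]
Put $r=w\rho^{q-1}$. The identity $w(1-\rho)=\epsilon z\rho$ gives
\[
|r-w|=\Big|\epsilon z\sum_{j=1}^{q-1}\rho^j\Big|\le2\eta .
\]

Let $\|V\|_a=1$, and write $a_{st}(V,V)=y$ and $a_\Gamma(V,V)=ix$ with $x,y$ real. By \eqref{eq:param},
\[
x^2\le4g^2\|\bv\cdot\bn\|_\Gamma^2\|\psi\|_\Gamma^2\le\gamma_p\|\psi\|_\Gamma^2=y\le\gamma_pC_p .
\]
With $P=1+wy+izx$, we have
\[
d^{-1}\langle\cK(z)V,V\rangle=\frac w\tau\|V\|_S^2+P+(d^{-1}-1)P+d^{-1}(r-w)(y-ix).
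\]
The first term has nonnegative real part. Since $|\operatorname{Im}z|\le|w|$,
\[
\re P\ge1+\tfrac12y|w|^2-\sqrt y\,|w|\ge\tfrac12 .
\]
The last two terms are together bounded in modulus by
\[
2\eta(1+2y+\sqrt y)+4\eta(y+\sqrt y)\le11\eta(1+y)\le\tfrac14 .
\]
Hence $|\langle\cK(z)V,V\rangle|\ge|d|/4\ge1/8$.
\end{proof}

\subsection{Stability of the BDF2-S scheme}

For this scheme there is an energy inequality that retains all of the physical dissipation. Write $\ell(\bv,\psi)=g(\psi,\bv\cdot\bn)_\Gamma$. For a real sequence $U^n\in\bW_h^0$, let $\widehat U^n=2U^n-U^{n-1}$ and $y^n=\phi^n-\phi^{n-1}$, and define
\begin{align*}
H^n&=\tfrac14\big(\|U^n\|_S^2+\|\widehat U^n\|_S^2\big)+\tfrac14\sigma\tau^2\big(2\|\nabla\phi^n\|^2+\|\nabla y^n\|^2\big),\\
J^n&=\ell(\widehat\bu^n,\phi^{n-1})-\ell(\bu^n,\phi^n),\qquad E^n=H^n+\tau J^n .
\end{align*}

\begin{theorem}\label{thm:energy}
Let $\sigma\ge8g^2\kappa^2$ and $\tau>0$. Every such sequence satisfies $\frac1{16}H^n\le E^n\le2H^n$ and
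\begin{equation}\label{eq:energy}
E^n-E^{n-1}+\tau\|U^n\|_a^2\le\tau\langle\cK(Z)U^n,U^n\rangle .
\end{equation}
In particular, solutions of \eqref{eq:bdf2s} obey $E^n+\frac\tau2\|U_h^n\|_a^2\le E^{n-1}+\frac\tau2\|F(t_n)\|_{-1}^2$, and \eqref{eq:coer} holds with $c_0=1$.
\end{theorem}

\begin{proof}
Let $\mathbf x^n=(1-Z)^2\bu^n$. Expanding both sides verifies the identity
\[
a_\Gamma(2U^{n-1}-U^{n-2},U^n)=J^n-J^{n-1}+\ell(\mathbf x^n,y^n+y^{n-1}).
\]
We combine it with
\begin{align*}
2(3U^n-4U^{n-1}+U^{n-2},U^n)_S&=(1-Z)\big(\|U^n\|_S^2+\|\widehat U^n\|_S^2\big)+\|(1-Z)^2U^n\|_S^2,\\
4(\nabla y^n,\nabla\phi^n)&=(1-Z)\big(2\|\nabla\phi^n\|^2+\|\nabla y^n\|^2\big)+\|\nabla y^n\|^2+\|\nabla y^{n-1}\|^2 .
\end{align*}
The right side of \eqref{eq:energy} then exceeds the left side by at least
\[
\tfrac14\|\mathbf x^n\|^2+\tfrac14\sigma\tau^2\big(\|\nabla y^n\|^2+\|\nabla y^{n-1}\|^2\big)+\tau\ell(\mathbf x^n,y^n+y^{n-1}).
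\]
This quantity is nonnegative, because Lemma~\ref{lem:trace} gives
\[
\tau|\ell(\mathbf x^n,y^n+y^{n-1})|\le\tfrac14\|\mathbf x^n\|^2+2g^2\kappa^2\tau^2\big(\|\nabla y^n\|^2+\|\nabla y^{n-1}\|^2\big).
\]

Next, let $H_1$ and $H_2$ be the two summands of $H^n$. From $\|\nabla\phi^{n-1}\|^2\le\frac52\|\nabla\phi^n\|^2+\frac53\|\nabla y^n\|^2$ we get $\tau^2(\|\nabla\phi^n\|^2+\|\nabla\phi^{n-1}\|^2)\le7H_2/\sigma$. By Lemma~\ref{lem:trace},
\[
\tau|J^n|\le g\kappa\,(4H_1)^{1/2}(7H_2/\sigma)^{1/2}\le\sqrt{7/8}\,(H_1+H_2)\le\tfrac{15}{16}H^n .
\]
This proves the bounds on $E^n$. The inequality for solutions follows from \eqref{eq:energy} and Young's inequality.

Finally, let $0<|z|\le1$. Apply \eqref{eq:energy} to the real and imaginary parts of $z^{-n}V$ and add. The sum of the two energies is a nonnegative multiple of $|z|^{-2n}$, so it does not decrease with $n$. Therefore $\re\langle\cK(z)V,V\rangle\ge\|V\|_a^2$. The case $z=0$ follows by continuity.
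\end{proof}

\subsection{Stability of the BDF2 scheme}

By the multiplicative trace inequality, there is a constant $X$, independent of $h$, such that $|(a_{st}-a_\Gamma)(V,V)|\le X\|V\|_S\|V\|_a$ for all complex $V\in\bW$.

\begin{proposition}\label{prop:bdf2}
The BDF2 scheme satisfies \eqref{eq:coer} with $c_0=1/2$, provided that
\begin{equation}\label{eq:restr}
2\tau X^2\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Here $wd=w+w^2/2$, whose real part on $|z|=1$ is $|w|^4/4$. On the unit circle, therefore,
\[
\re\langle\cK(z)V,V\rangle\ge\frac{|w|^4}{4\tau}\|V\|_S^2+\|V\|_a^2-X|w|^2\|V\|_S\|V\|_a\ge(1-\tau X^2)\|V\|_a^2 .
\]
The left side is harmonic in $z$, so the bound extends to the disc.
\end{proof}

The two restrictions in \cite{CGSW} are respectively cubic and linear in the coercivity constant of $a$. Up to a numerical factor, \eqref{eq:restr} is the linear one.

\section{Long-time $L^2$ and $H^1$ stability}\label{sec:4}

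In this section and the next, $\cK$ is the symbol of IMEX$q$, of BDF2-S, or of BDF2 under \eqref{eq:restr}. We fix an \emph{arbitrary} number $\bar\tau>0$ and let $0<\tau\le\bar\tau$. Positive constants $C$ and $c$ may depend on $\bar\tau$, the physical parameters, the parameters of the scheme, the domains, and the family of finite element spaces. They do not depend on $\tau$, $h$, or $n$.

\subsection{Estimates for generating functions}

For $0<c_*\le1/4$ and $Y=(\by,\varphi)\in\bW_h^0$, define
\[
\omega(z)=\tau+|1-z|,\qquad \cO=\{z:|z|<1+c_*\omega(z)\},\qquad \tn{Y}=\|Y\|_a+\frac{\omega(z)}\tau\|MY\|_\sharp .
\]
On $\cO$ we have $\omega\le C$. If $c_*$ is small, $\cO$ lies in any prescribed neighborhood of the closed unit disc.

\begin{lemma}\label{lem:res}
There is $c_*>0$, independent of $\tau$ and $h$, such that $\cK(z)$ is invertible for $z\in\cO$ and
\begin{gather}
\|\cK(z)^{-1}G\|_S\le C(\tau/\omega)^{1/2}\|G\|_{-1},\qquad \|\cK(z)^{-1}MY\|_S\le C(\tau/\omega)\|Y\|_S,\label{eq:res1}\\
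\tn{\cK(z)^{-1}G}\le C\|G\|_\sharp,\qquad \tn{\cK(z)^{-1}AY}\le C\big(\|Y\|_a+\tau^{-1}\|Y\|_S\big).\label{eq:res2}
\end{gather}
\end{lemma}

\begin{proof}
The function $d$ has no zero in the closed disc, by Theorem~\ref{thm:imex} or because $d=(3-z)/2$. Thus, on a fixed larger disc, $d$ and $\beta$ are holomorphic and bounded away from zero. By \eqref{eq:sharp}, on that disc we also have $\|N(z)Y\|_\sharp+\|N'(z)Y\|_\sharp\le C\|Y\|_a$.

For $|z|\le1$, \eqref{eq:symbol} gives $|wd|\,\tau^{-1}\|V\|_S^2\le|\langle\cK(z)V,V\rangle|+C\|V\|_a^2$. Together with \eqref{eq:coer} and $\|V\|_S\le C\|V\|_a$, this yields
\begin{equation}\label{eq:coer2}
|\langle\cK(z)V,V\rangle|\ge c\Big(\|V\|_a^2+\frac{\omega(z)}\tau\|V\|_S^2\Big).
\end{equation}
Now let $z\in\cO$ with $|z|>1$, and put $z_0=z/|z|$. Then $|z-z_0|<c_*\omega(z)$, so $\omega(z_0)\ge\frac34\omega(z)$ and
\[
|\langle(\cK(z)-\cK(z_0))V,V\rangle|\le Cc_*\,\omega(z)\big(\|V\|_a^2+\tau^{-1}\|V\|_S^2\big).
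\]
For small $c_*$, \eqref{eq:coer2} therefore holds on all of $\cO$ with a smaller $c$. This gives invertibility, \eqref{eq:res1}, and $\|\cK^{-1}G\|_a\le C\|G\|_{-1}$.

Let $\cK(z)Y=G$, so that $\|Y\|_a\le C\|G\|_\sharp$. Applying \eqref{eq:coer2} to $V=(\by,0)$ gives
\[
c\,\frac\omega\tau\|\by\|^2\le\big|\langle G-N(z)(0,\varphi),(\by,0)\rangle\big|\le C\|G\|_\sharp\|\by\| .
\]
Testing the equation with $(0,\psi)$ gives $|wd|\,\tau^{-1}gS|(\varphi,\psi)|\le C\|G\|_\sharp\|\nabla\psi\|$. Since $\omega/\tau=1+|w|/\tau$, these two bounds prove the first part of \eqref{eq:res2}. The second part follows from the first and the identity
\[
\cK^{-1}AY=Y-\cK^{-1}\big(\tau^{-1}wd\,MY+NY\big).\qedhere
\]
\end{proof}

We identify a sequence $x^n$ with the formal power series $x(z)=\sum_{n\ge0}x^nz^n$. If $x^n=0$ for $n<n_0$, we write
\[
[x]_n=\max_{n_0\le j\le n}\|x^j\|+\max_{n_0<j\le n}\|\bp x^j\| ,
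\]
and indicate the norm by a further subscript when necessary. The initial jump $\bp x^{n_0}$ is not included.

\begin{lemma}\label{lem:coef}
Let $\Phi$ and $\Psi$ be holomorphic on $\cO$, with values in Banach spaces.
\begin{enumerate}
\item[(a)] If $\|\Psi(z)\|\le\omega(z)^{-\mu}$ with $\mu\in\{\frac12,1\}$, then the Taylor coefficients of $\Psi$ satisfy $\|\Psi_n\|\le C(n+1)^{\mu-1}e^{-ct_n}$.
\item[(b)] If $\Phi$ is operator-valued and $\|\Phi(z)\|\le1$, then the $n$th coefficient of $\Phi(z)x(z)$ has norm at most $C[x]_n$.
\item[(c)] Let $Y(z)=\Phi(z)x(z)+\Psi(z)$ have coefficients in $\bW_h^0$. If $\tn{\Phi(z)\xi}\le C\|\xi\|$ for all $\xi$, and $\tn{\Psi(z)}\le CI/\omega(z)$, then
\[
\|Y^n\|_a+\|\bp\by^n\|\le C\big(e^{-ct_n}I+[x]_n\big),\qquad n\ge1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R=1+c_*\tau/2$ and $|z|\le R$. The closed disc with center $z$ and radius $c_*\omega(z)/4$ lies in $\cO$, and $\omega>\frac34\omega(z)$ on it. Cauchy's estimate gives
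\[
\|\Psi'(z)\|\le C\omega(z)^{-\mu-1}\le C|R-z|^{-\mu-1}.
\]
For $n\ge1$, integrate $z^{-n}\Psi'(z)$ over the circle $|z|=Rn/(n+1)$ to obtain
\[
n\|\Psi_n\|\le CR^{-n}\int_{-\pi}^\pi\big(n^{-1}+|\vartheta|\big)^{-\mu-1}d\vartheta\le CR^{-n}n^\mu .
\]
Since $\tau\le\bar\tau$, we have $R^{-n}\le e^{-ct_n}$. The case $n=0$ follows from $\omega(0)\ge1$.

(b) Put $\Psi(z)=(\Phi(z)-\Phi(1))/(1-z)$. Then $\|\Psi(z)\|\le C/\omega(z)$. This is immediate for $|1-z|\ge c_*\tau/2$, and follows from the maximum principle in the remaining disc. Since $\Phi x=\Phi(1)x+\Psi\cdot(1-z)x$, part (a) bounds the $n$th coefficient by
\[
\|x^n\|+C\|x^{n_0}\|+C\tau\sum_{n_0<j\le n}e^{-c(t_n-t_j)}\|\bp x^j\|\le C[x]_n .
\]

(c) By \eqref{eq:sharp}, $\|V\|_a+\|\tau^{-1}(1-z)\bv\|\le\tn{V}$ for all $V$. Apply (a) and (b) to $Y(z)$ and to the velocity component of $\tau^{-1}(1-z)Y(z)$.
\end{proof}

\subsection{Uniform in time bounds for the multistep schemes}

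Let $n_0$ be the number of starting values, so that $n_0=q$ for \eqref{eq:scheme} and $n_0=q+1$ for DC$q$. Set
\[
I_0(Y)=\max_{j<n_0}\big(\|Y^j\|_S+\tau^{1/2}\|Y^j\|_a\big),\qquad
I_1(Y)=\max_{j<n_0}\big(\|Y^j\|_a+\tau^{-1}\|Y^j\|_S\big).
\]
Right-hand sides are extended by zero to $n<n_0$.

\begin{theorem}\label{thm:stab}
Suppose that $Y^n\in\bW_h^0$ satisfies $(\beta\cK)(Z)Y^n=G^n$ for $n\ge q$. Then, for all $n\ge1$,
\begin{align}
\|Y^n\|_S&\le Ce^{-ct_n}I_0(Y)+C\max_{j\le n}\|G^j\|_{-1},\label{eq:stabL2}\\
\|Y^n\|_a+\|\bp\by^n\|&\le Ce^{-ct_n}I_1(Y)+C[G]_{n,\sharp}.\label{eq:stabH1}
\end{align}
\end{theorem}

\begin{proof}
Write $\beta\cK=\sum_{i=0}^qK_iz^i$. Here $K_i=\tau^{-1}\alpha_iM+\beta_iA+N_i$, with $\|N_iV\|_\sharp\le C\|V\|_a$. With $Y_*(z)=\sum_{j<q}Y^jz^j$, the recurrence becomes
\[
Y=(\beta\cK)^{-1}G+\Psi,\qquad \Psi=Y_*-(\beta\cK)^{-1}\sum_{j<q\le i+j}z^{i+j}K_iY^j .
\]
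Lemma~\ref{lem:res} gives $\|\Psi(z)\|_S\le CI_0(Y)/\omega(z)$ and $\tn{\Psi(z)}\le CI_1(Y)$. Estimate \eqref{eq:stabH1} now follows from \eqref{eq:res2} and Lemma~\ref{lem:coef}(c).

By \eqref{eq:res1} and Lemma~\ref{lem:coef}(a), the $n$th coefficient of $(\beta\cK)^{-1}$ has norm at most $C\tau t_{n+1}^{-1/2}e^{-ct_n}$ from $\|\cdot\|_{-1}$ to $\|\cdot\|_S$. The sum of these numbers is at most $C$. The coefficients of $\Psi$ are at most $Ce^{-ct_n}I_0(Y)$ in $\|\cdot\|_S$. This proves \eqref{eq:stabL2}.
\end{proof}

\subsection{Uniform in time bounds for the DC$q$ scheme}

\begin{theorem}\label{thm:dc}
Let $\cK$ be the symbol of BDF2-S, and let $q=2m$. Suppose that the sequences $Y_0,\dots,Y_m$ in $\bW_h^0$ have common starting values $Y^0,\dots,Y^q$ and satisfy, for $n>q$,
\[
(1+\bp)^{q+1}Y_0^n=\xi^n,\qquad \cK(Z)Y_l^n=G^n+D(Z)Y_{l-1}^n\quad(1\le l\le m).
\]
Then both $V=Y_m$ and $V=(1-Z)^2Y_{m-1}$ satisfy
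\[
\|V^n\|_a+\|\bp\bv^n\|\le Ce^{-ct_n}I_1(Y)+C[G]_{n,\sharp}+C\tau^q[\xi]_{n,a},\qquad n\ge3 .
\]
\end{theorem}

\begin{proof}
Let $Y_*=\sum_{j\le q}Y^jz^j$ and $\widetilde Y_l=Y_l-Y_*$. The recurrences become
\[
(\tau+w)^{q+1}\widetilde Y_0=\tau^{q+1}\xi-P_0,\qquad \cK\widetilde Y_l=G-P_1+D\widetilde Y_{l-1},
\]
where $P_0$ and $P_1$ are polynomials of degree at most $2q+1$. The coefficients of $P_0$ are bounded linear combinations of the $Y^j$. Since $\cK-D=\tau^{-1}\sum_{j=1}^q(w^j/j)M+A+A_\Gamma$, those of $P_1$ are bounded linear combinations of the $\tau^{-1}MY^j$. Thus, on $\cO$,
\[
\tn{Y_*(z)}+\tn{P_0(z)}+\|P_1(z)\|_\sharp\le CI_1(Y).
\]

By \eqref{eq:D} and \eqref{eq:sharp},
\[
\|D(z)V\|_\sharp\le C\big(\omega^3\tau^{-1}\|MV\|_\sharp+\omega^2\|V\|_a\big)\le C\omega^2\tn{V}.
\]
By \eqref{eq:res2}, the operator $\cT=\cK^{-1}D$ therefore has norm at most $C\omega^2$ with respect to $\tn{\cdot}$. Also, $|\tau+w|\ge\omega/\sqrt2$ on the closed disc, and hence $|\tau+w|\ge c\,\omega$ on $\cO$ for small $c_*$.

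Solving the recurrence in $l$ gives
\[
Y_m=Y_*+\sum_{l=0}^{m-1}\cT^l\cK^{-1}(G-P_1)+\Phi_0\,(\tau^{q+1}\xi-P_0),\qquad \Phi_0=(\tau+w)^{-q-1}\cT^m .
\]
Because $q=2m$, we have $\tn{\Phi_0V}\le C\omega^{-1}\tn{V}$. In particular,
\[
\tn{\tau\Phi_0V}\le C\big((\tau/\omega)\|V\|_a+\|V\|_S\big)\le C\|V\|_a .
\]
Lemma~\ref{lem:coef}(c), with $x=(G,\tau^q\xi)$, gives the bound for $Y_m$. The series $w^2Y_{m-1}$ has a representation of the same form, with $w^2\cT^{m-1}$ in place of $\cT^m$. Since this operator also has norm at most $C\omega^q$, the same argument applies.
\end{proof}

Taking for $G$ the forcing term, and $\xi=0$, shows that all four schemes are long-time stable. Bounded smooth forcing gives bounded solutions, and the influence of the starting values decays exponentially.

\section{Error analysis}\label{sec:5}

We use the Stokes--Darcy projection of \cite{CGSW}. For $(U,p)\in\bW\times L^2(\Omega_f)$ with $\nabla\cdot\bu=0$, it is the pair $(P_hU,P_hp)\in\bW_h^0\times Q_h$ such that
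\[
(a+a_\Gamma)(U-P_hU,V)+b(\bv,p-P_hp)=0\qquad\forall V\in\bW_h .
\]
By coercivity and the inf-sup condition, it is well defined and bounded in $H^1\times L^2$ uniformly in $h$. As in \cite{CGSW}, we assume the optimal estimate for the steady problem:
\begin{equation}\label{eq:proj}
\|U-P_hU\|+h\|\nabla(U-P_hU)\|+h\|p-P_hp\|\le Ch^{k+1}\big(\|U\|_{H^{k+1}}+\|p\|_{H^k}\big).
\end{equation}
Only the $L^2$ part of \eqref{eq:proj} requires elliptic regularity. Without it, the results below hold with $h^k$ in place of $h^{k+1}$. For $i=1,2$, let
\[
\mathcal R_i=W^{q+i,\infty}\big(0,\infty;H^1\times L^2\big)\cap W^{i,\infty}\big(0,\infty;H^{k+1}\times H^k\big).
\]
Define the discrete errors $\theta^n=P_hU(t_n)-U_h^n$ and $\pi^n=P_hp(t_n)-p_h^n$. Put $I=I_1(\theta)+\max_{j<q}\|\pi^j\|$ for IMEX$q$. For the other schemes, which use no starting pressures, put $I=I_1(\theta)$.

\begin{theorem}\label{thm:main}
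Consider IMEX$q$ with any $q\ge2$, BDF2-S with $q=2$, DC$q$ with any even $q\ge4$, or BDF2 with $q=2$. For BDF2 only, assume \eqref{eq:restr}. If the solution $(U,p)$ of \eqref{eq:weak} belongs to $\mathcal R_2$, then, for all $n\ge n_0$,
\begin{align}
\|U(t_n)-U_h^n\|&\le Ce^{-ct_n}I+C(\tau^q+h^{k+1}),\label{eq:errL2}\\
\|\nabla(U(t_n)-U_h^n)\|+\|p(t_n)-p_h^n\|&\le Ce^{-ct_n}I+C(\tau^q+h^k).\label{eq:errH1}
\end{align}
For IMEX$q$, BDF2-S, and BDF2, estimate \eqref{eq:errL2} also holds with $I_0(\theta)$ in place of $I$, and then requires only $(U,p)\in\mathcal R_1$. The constants are as in \S\ref{sec:4}, except that $C$ also depends on the norm of $(U,p)$ in $\mathcal R_i$.
\end{theorem}

\begin{proof}
Let $W(t)=P_hU(t)$, $W^n=W(t_n)$, and $\mathcal E=\tau^q+h^{k+1}$. By \eqref{eq:weak},
\begin{equation}\label{eq:W}
(U_t,V)_S+(a+a_\Gamma)(W,V)+b(\bv,P_hp)=\langle F,V\rangle\qquad\forall V\in\bW_h .
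\end{equation}

\emph{Step 1: consistency of the multistep schemes.} Apply $\beta(Z)$ to \eqref{eq:W} and subtract \eqref{eq:scheme}. The pair $(\theta,\pi)$ then satisfies \eqref{eq:scheme} with the right-hand side
\begin{multline*}
\langle G^n,V\rangle=\big(\tau^{-1}\alpha(Z)U(t_n)-\beta(Z)U_t(t_n),V\big)_S+\big(\tau^{-1}\alpha(Z)(W-U)(t_n),V\big)_S\\
+(a_{st}-a_\Gamma)\big((1-Z)^qW^n,V\big)+\sigma\tau\langle L(1-Z)W^n,V\rangle .
\end{multline*}
Suppose that $(U,p)\in\mathcal R_1$. The first function on the right is $O(\tau^q)$ in $L^2$, by \eqref{eq:order} and Taylor's theorem. The second is $O(h^{k+1})$ in $L^2$, by $\alpha(1)=0$ and \eqref{eq:proj} applied to $(U_t,p_t)$. The $H^1$ stability of the projection gives $\|(1-Z)^qW^n\|_a\le C\tau^q$ and $\tau\|(1-Z)W^n\|_a\le C\tau^2$. The last term is present only when $q=2$. Using \eqref{eq:sharp}, we conclude that
\begin{equation}\label{eq:cons}
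\|G^n\|_\sharp\le C\mathcal E,\qquad |\langle G^n,V\rangle|\le C\mathcal E\|V\|_a\quad\forall V\in\bW_h .
\end{equation}
For $n>q$, the quotient $\bp G^n$ is a time average of the same expression formed with $(U_t,p_t)$. Thus $[G]_{n,\sharp}\le C\mathcal E$ if $(U,p)\in\mathcal R_2$.

\emph{Step 2: velocity and head.} The assertion under $\mathcal R_1$ follows from \eqref{eq:stabL2}, \eqref{eq:cons}, and \eqref{eq:proj}. Under $\mathcal R_2$, estimate \eqref{eq:stabH1} gives, with $\theta_{\bu}$ the velocity component of $\theta$,
\begin{equation}\label{eq:theta}
\|\theta^n\|_a+\|\bp\theta_{\bu}^n\|\le C\big(e^{-ct_n}I+\mathcal E\big).
\end{equation}
Together with \eqref{eq:proj}, this proves \eqref{eq:errL2} and the gradient bound in \eqref{eq:errH1}.

\emph{Step 3: pressure.} Test the error equation with $V=(\bv,0)$, where $\bv\in\mathbf H_{f,h}$ is arbitrary. The term $\tau^{-1}\alpha(Z)\theta_{\bu}^n$ is a fixed linear combination of $\bp\theta_{\bu}^n,\dots,\bp\theta_{\bu}^{n-q+1}$. The inf-sup condition, \eqref{eq:cons}, and \eqref{eq:theta} therefore give
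\[
\|\beta(Z)\pi^n\|\le C\big(e^{-ct_n}I+\mathcal E\big),\qquad n\ge q .
\]
The Taylor coefficients of $1/\beta$ decay geometrically, at a rate independent of $\tau$. Since $\tau\le\bar\tau$, the same bound holds for $\|\pi^n\|$ after $c$ is decreased. Now use \eqref{eq:proj}.

\emph{Step 4: the DC$q$ scheme.} Let $\theta_l^n=W^n-U_l^n$. By \eqref{eq:W} and the definition of $D$, these sequences satisfy the hypotheses of Theorem~\ref{thm:dc} with
\[
\xi^n=(1+\bp)^{q+1}W^n,\qquad
\langle G^n,V\rangle=\Big(\frac1\tau\sum_{j=1}^q\frac{(1-Z)^j}{j}W^n-U_t(t_n),V\Big)_S .
\]
As in Step 1, \eqref{eq:cons} holds and $[G]_{n,\sharp}\le C\mathcal E$. Also, $[\xi]_{n,a}\le C$, because $W$ is bounded in $W^{q+2,\infty}(0,\infty;H^1)$. Hence \eqref{eq:theta} holds for $\theta=\theta_m$ and for $(1-Z)^2\theta_{m-1}$.

The momentum equation for $(\theta_m,\pi)$ contains the additional term $\langle D(Z)\theta_{m-1}^n,(\bv,0)\rangle$. By \eqref{eq:D}, it involves only $(1-Z)^2\theta_{m-1}^n$, through $a_\Gamma$, and the velocity components of $(1-Z)^{j-3}\bp(1-Z)^2\theta_{m-1}^n$ for $3\le j\le q$, through the $L^2$ inner product. Both have just been bounded. The argument of Step 3, with $\beta=1$, completes the proof.
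\end{proof}

\begin{remark}
For BDF2, \eqref{eq:errH1} replaces the term $\tau$ in the $H^1$ and pressure bounds of \cite{CGSW} by $\tau^2$, at the price of one more time derivative of the solution. The loss of order in those bounds is thus not a property of the scheme.
\end{remark}

\section{An order barrier}\label{sec:6}

We now ask whether a scheme with one pair of solves per step can have order three and be stable for all $S$ and $\mathbb K$. Fix the finite element spaces and the constants $\nu$, $g$, $\alpha_{BJ}$. Choose an $L^2$-orthonormal basis of $\mathbf V_h$, and define $B^*:H_{p,h}\to\mathbf V_h$ by $(B^*\psi,\bv)=\ell(\bv,\psi)$. We consider all multistep schemes with symbol
\begin{equation}\label{eq:class}
\cK(z)=\begin{pmatrix}\tau^{-1}\delta_f(z)+A_f+R_f& e_f(z)B^*\\ -e_p(z)B&\tau^{-1}\delta_p(z)M_p+A_p+R_p\end{pmatrix},\qquad
R_i=\sum_{j=0}^J\tau^jR_{i,j}(z).
\end{equation}
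Here $M_p$, $A_f$, and $A_p$ are the diagonal blocks of $M$ and $A$. The scalars $\delta_i,e_i$ and the matrices $R_{i,j}$ are rational functions with real coefficients and no poles in $\{|z|<1\}\cup\{1\}$. They may depend on the mesh, but not on $\tau$, $S$, or $\mathbb K$.

We require $\delta_f(0)\delta_p(0)\ne0$ and $e_f(0)e_p(0)=0$. The latter condition says that the two subproblems can be solved in sequence or in parallel. The scheme has order $q$ if, as $s\to0$,
\[
\delta_i(e^{-s})=s+O(s^{q+1}),\qquad e_i(e^{-s})=1+O(s^q),\qquad R_{i,j}(e^{-s})=O(s^{q-j}).
\]
This class contains \eqref{eq:symbol} for any fixed $\epsilon,\gamma_f,\gamma_p,\sigma$. It allows arbitrary stabilizing matrices in both subdomains.

We need the following property of the spaces.
\begin{quote}
(P) There is a bounded, symmetric, positive semidefinite tensor field $\mathbb K_1$ such that $\{\psi\in H_{p,h}:\mathbb K_1\nabla\psi=0\}$ is spanned by one function $\psi_0$, and $B^*\psi_0\ne0$.
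\end{quote}
Property (P) holds, for example, for quadratic elements on the uniform triangular meshes used in \cite[\S6]{CGSW}. Take $\mathbb K_1=0$ on one triangle with an edge in the interior of $\Gamma$, and $\mathbb K_1=\mathbb I$ elsewhere. Then $\psi_0$ is the bubble function of that edge. Choose a discrete velocity whose normal trace is $\psi_0$ minus the bubble of another edge of $\Gamma$. Its net flux is zero, so by the Taylor--Hood inf-sup condition it can be corrected to some $\bv\in\mathbf V_h$ without changing its trace. For this $\bv$ we have $\ell(\bv,\psi_0)\neq0$.

\begin{theorem}\label{thm:barrier}
Assume {\rm(P)}. Suppose that \eqref{eq:class} has order three, or that it has order two and $R_{p,1}=0$. Then, for every sufficiently small $\tau$, there are $S>0$ and a uniformly positive definite $\mathbb K$ for which the homogeneous scheme has an exponentially growing solution.
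\end{theorem}

\begin{proof}
It suffices to find a zero $z_0$ of $\det\cK$ with $0<|z_0|<1$, since a null vector $V$ of $\cK(z_0)$ gives the solution $z_0^{-n}V$.

Take $\mathbb K=\lambda^{-1}\mathbb K_1+\lambda\mathbb I$, and let $n_p=\dim H_{p,h}$. As $\lambda\to0$, the function $\lambda^{n_p-1}\det\cK(z)$ converges locally uniformly. Its limit is a nonzero multiple of the determinant of \eqref{eq:class} restricted to $\mathbf V_h\times\operatorname{span}\{\psi_0\}$, with $A_p$ omitted. Normalize $\mathbf b=B^*\psi_0$ so that $\|\mathbf b\|=1$, and put
\[
\eta_j(z)=\langle R_{p,j}(z)\psi_0,\psi_0\rangle,\qquad \varsigma=gS\|\psi_0\|^2/\tau^2 .
\]
The Schur complement of the Stokes block in the restricted matrix is $\tau F_\tau(z)$, where
\[
F_\tau=\varsigma\delta_p+\sum_{j=0}^J\tau^{j-1}\eta_j+e_fe_p\big((\delta_f+\tau A_f+\tau R_f)^{-1}\mathbf b,\mathbf b\big).
\]
By Hurwitz's theorem, it is enough to find $\varsigma>0$ and an isolated zero of $F_\tau$ in the punctured disc at which the Stokes block is invertible.

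\emph{Case 1: $\eta_0\not\equiv0$.} Then $\eta_0(e^{-s})=c_1s^l+O(s^{l+1})$ with $c_1\ne0$ and $l\ge2$. Take $\varsigma=1$ and $s=\tau^{1/(l+1)}\zeta$. As $\tau\to0$, locally uniformly for $\zeta\ne0$,
\[
s\,(\delta_f+\tau A_f+\tau R_f)^{-1}\to\mathrm{Id},\qquad sF_\tau(e^{-s})\to c_1\zeta^{l+1}+1 .
\]
The limit has $l+1\ge3$ equally spaced zeros on a circle, so one of them has positive real part. Hurwitz's theorem gives the required zero for all small $\tau$.

\emph{Case 2: $\eta_0\equiv0$.} Away from the zeros of $\delta_f\delta_p$, we have $F_\tau/\delta_p\to\varsigma+T$ locally uniformly as $\tau\to0$, where
\[
T=\frac{\eta_1}{\delta_p}+\frac{e_fe_p}{\delta_f\delta_p}.
\]
The function $T$ is meromorphic in the disc, and it is nonconstant because $T(e^{-s})\sim s^{-2}$. Suppose that it takes a negative value in the disc. By the open mapping theorem, it then takes one at a point $z_0\ne0$ where $\delta_f\delta_p\ne0$. We choose $\varsigma=-T(z_0)$ and apply Hurwitz's theorem again.

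It remains to rule out that $T$ omits $(-\infty,0)$. If it does, then by the open mapping theorem it also omits $0$ and $\infty$. When $R_{p,1}=0$, this contradicts $T(0)=0$. When the order is three, $T(e^{-s})=s^{-2}(1+O(s^3))$. The principal square root $\sqrt T$ is then holomorphic with positive real part, and
\[
\sqrt T(e^{-s})=s^{-1}+O(s^2)\qquad\text{as }s\downarrow0 .
\]
The Herglotz measure of $\sqrt T$ therefore has an atom of mass $1/2$ at $z=1$. This forces
\[
\re\sqrt T(e^{-s})\ge\frac12\,\frac{1+e^{-s}}{1-e^{-s}}=\frac1s+\frac s{12}+O(s^3),
\]
which is a contradiction for small $s>0$.
\end{proof}

The theorem has three consequences. For any fixed $\gamma_f$ and $\gamma_p$, the BDF2 scheme of \cite{CGSW} needs a parameter-dependent restriction for long-time stability. The coefficients of IMEX$q$ must depend on the physical parameters. Finally, among the schemes \eqref{eq:class} that are stable for all parameters and all time steps, BDF2-S has the highest possible order, and a Darcy stabilization proportional to $\tau$ cannot be dispensed with.

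\section{Concluding remarks}\label{sec:7}

Decoupled schemes for the Stokes--Darcy system can attain any order, with optimal errors for all time in $L^2$, in $H^1$, and for the pressure, and with no restriction on the time step. Of the three further properties considered here (one pair of solves per step, parameter-independent coefficients, and order above two), any two can be had together. Within the class \eqref{eq:class}, all three cannot.

The results have limits. The constants in Theorem~\ref{thm:main} depend on the physical parameters, even when the scheme does not. For IMEX$q$, the consistency error carries the factor $\beta(1)^{-1}=\epsilon^{1-q}$, which is large under \eqref{eq:param}. We therefore expect BDF2-S and DC$q$ to be the more useful schemes in computations, but we report no numerical experiments. Theorem~\ref{thm:barrier} does not address Runge--Kutta methods or schemes with auxiliary unknowns, such as that of \cite{HWYZZ}. Variable time steps and the Navier--Stokes--Darcy system are outside the present analysis.

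\end{document}
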